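\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Polycyclic Groups in the Rank Metric]{Which Polycyclic Groups are Stable in the Rank Metric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which virtually polycyclic groups are stable with respect to the rank metric, answering a question of Elek and Grabowski.
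\end{abstract}

\maketitle

\section{Introduction}

Matrices which nearly satisfy the relations of a group may or may not be near matrices which satisfy them exactly. For amenable groups, a positive answer is often obtained in three stages.
\begin{itemize}
\item A sequence of supposed counterexamples is replaced by its ultraproduct, where the relations hold exactly.
\item An invariant is attached to this limit, and is shown to determine it up to small perturbations.
\item The same invariant is realized by a sequence of exact solutions.
\end{itemize}
For permutations with the Hamming distance, Becker, Lubotzky, and Thom \cite{BLT} carried this out with invariant random subgroups, and concluded that every virtually polycyclic group is stable. We are concerned with the linear counterpart of the Hamming distance, the rank metric.

Let $\Gamma=\langle S\mid W\rangle$ be finitely presented. A \emph{$\delta$-almost representation} is a tuple $(A_s)_{s\in S}$ of \emph{unitary} $n\times n$ matrices with $\rank(w(A)-I)\leq\delta n$ for every $w\in W$. It is \emph{$\epsilon$-correctable} if there is a homomorphism $\pi:\Gamma\to\GL_n(\C)$ with $\rank(A_s-\pi(s))\leq\epsilon n$ for every $s\in S$. The group is \emph{stable} if for each $\epsilon>0$ there is a $\delta>0$ such that all $\delta$-almost representations, of all sizes, are $\epsilon$-correctable.

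This notion is due to Elek and Grabowski\footnote{They also allow $\pi$ to have a different size, and compare matrices after padding with zeros. Our positive result does not need this freedom and our negative result survives it, so Theorem \ref{thm:main} holds for either definition.} \cite{EG}. They proved that $\Z^k$ is stable and that Abels' groups are not, and they singled out the following as perhaps the most interesting question they could not treat.
\begin{quote}
Are polycyclic groups stable with respect to the rank metric?
\end{quote}

Unlike in the case of permutations, the answer depends on the group. Say that $\Gamma$ has a \emph{central obstruction} if some finite index subgroup of $\Gamma$ has a quotient $G$ in which $Z(G)\cap[G,G]$ is infinite. Our main result is that nothing else can go wrong.

\begin{theorem}\label{thm:main}
A virtually polycyclic group is stable if and only if it has no central obstruction.
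\end{theorem}

So a virtually nilpotent group is stable only when it is virtually abelian, while many groups of exponential growth are stable, among them $\Z^2\rtimes_M\Z$ for every hyperbolic $M$. These consequences are derived in Section \ref{sec:applications}.

The obstruction is a version of Voiculescu's example \cite{V}, and the substance of the theorem is the converse. Two steps of our proof resemble a result of Towsner \cite{T}, who showed that an infinitary sentence holds in an ultraproduct exactly when a bounded form of it holds \emph{uniformly} in the factors. We take the ultraproduct of the scalars along with the matrices. The limit is then a representation of a Noetherian algebra $K[\Gamma]$ over a larger field, and it splits into pieces indexed by prime ideals. The property which characterizes a piece is infinitary, and its bounded form is a rank estimate that is uniform over all complex coefficients. We pass from the property to the estimate in order to tile the original matrices, and from estimates back to the property in order to build exact representations. These two steps are simple enough to check directly, and we do so.

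Several ingredients have precedents. Elek and Grabowski also argue by tiling, using commutative algebra which is not available here. Bachner \cite{B} proved that all linear sofic representations of an amenable algebra without zero divisors are conjugate, and deduced that an amenable group algebra is \emph{weakly} stable exactly when the group is residually finite. Weak stability concerns only maximally separating almost representations. Lemma \ref{lem:unique} adapts this uniqueness theorem to prime rings and varying scalars. The proof of Lemma \ref{lem:regular} adapts an argument of Stafford \cite{St}, used by Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} to study rank functions on simple Noetherian rings. The group theory enters through Roseblade's description of prime ideals \cite{R}. Bauer, Blachar, and Greenfeld \cite{BBG} study a stronger notion of stability, in which the $A_s$ need not be unitary, and give instability criteria for algebras. We do not address that notion.

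\section{Notation}

From now on $\Gamma=\langle S\mid W\rangle$ is virtually polycyclic. Such groups are finitely presented, amenable, and residually finite, the class is closed under subgroups and quotients, and their group algebras are left and right Noetherian \cite{Se,P}. Ideals are two-sided unless we say otherwise.

Fix a non-principal ultrafilter $\U$ on $\mathbb{N}$. Limits are taken along $\U$, and ``most $i$'' means a set of $i$ belonging to $\U$. Let $K=\C^{\U}$, an algebraically closed field with a conjugation, and let $R=K[\Gamma]$, with the involution $(cg)^*=\bar cg^{-1}$. Each $a\in R$ is represented by a sequence $a_i\in\C[\Gamma]$ supported on a fixed finite set. By \L o\'s's Theorem, an identity in $R$ holds in $\C[\Gamma]$ for most $i$.

Let $V=(V_i)$ be a sequence of Hilbert spaces of finite dimensions $n_i$, with $\lim n_i=\infty$. For a sequence $T=(T_i)$ of linear maps put $\rk T=\lim\rank(T_i)/n_i$, and call $T$ \emph{negligible} if $\rk T=0$. Let $\M=\M(V)$ be the quotient of $\prod_i\End(V_i)$ by the negligible sequences. This is a $K$-algebra with an involution. Being a metric ultraproduct, it is complete in the metric $\rk(T-T')$. An element of rank $1$ can be represented by invertible matrices, and so is invertible.

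\begin{definition}
A \emph{limit representation} is a unital $K$-algebra homomorphism $\rho:R\to\M(V)$. It is \emph{unitary} if it preserves the involution. It is \emph{genuine} if there are homomorphisms $\pi_i:\Gamma\to\GL(V_i)$ such that $(\pi_i(g))$ represents $\rho(g)$ for each $g\in\Gamma$.
\end{definition}

A sequence of $\delta_i$-almost representations, with $\delta_i\to0$ and sizes tending to infinity, defines a unitary limit representation. A conjugate of a genuine limit representation is genuine.

Let $L$ be a left ideal of $R$, generated by $a_1,\ldots,a_r$. Choose representatives of the $\rho(a_l)$, and let $p_L\in\M$ be given by the orthogonal projections onto their common kernels. For $X\in\M$ we have
\begin{equation}\label{eq:kernel}
\rho(L)X=0\quad\text{if and only if}\quad p_LX=X,
\end{equation}
since $\rho(L)X=0$ says that $X_i$ maps a subspace of codimension $o(n_i)$ into the common kernel. This determines the projection $p_L$ independently of the choices.

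In the same way, any projection $q\in\M$ is represented by orthogonal projections $q_i$, and finitely many mutually orthogonal projections have mutually orthogonal representatives. If $q\neq0$ commutes with $\rho(R)$, then $a\mapsto q\rho(a)$ is a limit representation in $q\M q=\M((q_iV_i))$, where ranks are rescaled by $1/\rk q$. We call it the \emph{corner} of $\rho$ at $q$.

\section{Motivating Examples}

The first example shows what the ultraproduct has to remember.

\begin{example}[One matrix]
Let $\Gamma=\Z$. Compare the scalar matrices $\lambda_iI$, where the $\lambda_i$ are distinct and of modulus one, with the cyclic shifts of the same sizes. In both limits, every non-zero polynomial with \emph{complex} coefficients becomes invertible. Yet no conjugates of the two sequences are close. Over $K$ the difference is visible, since the first limit is killed by $x-\lambda$ for $\lambda=(\lambda_i)$. Invertibility of all non-zero polynomials over $K$ is a uniform condition: for each $j$, the kernels of all non-zero complex polynomials of degree at most $j$ are small at once.

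Now take arbitrary unitary matrices, and let $d_1\geq d_2\geq\cdots$ be the normalized dimensions of the eigenspaces. In the limit, for each $\epsilon$ there is a $t$ such that $d_{t+1}+\cdots+d_{t'}<\epsilon$ for all $t'$. The matrices themselves satisfy uniformly only the bounded form of this statement in the sense of \cite{T}: for each $\epsilon$ and each function $F$ there is a $t$, bounded in terms of $\epsilon$ and $F$, with $d_{t+1}+\cdots+d_{F(t)}<\epsilon$. Lemma \ref{lem:decompose} is the analogous statement for a polycyclic group, with prime ideals in place of eigenvalues.
\end{example}

\begin{example}[Clock and shift]
Let $|\lambda|=1$, let $X=\operatorname{diag}(1,\lambda,\ldots,\lambda^{n-1})$, and let $Y$ be the cyclic shift. Then $XY-\lambda YX$ has rank at most one, so $(X,Y,\lambda I)$ is an almost representation of the Heisenberg group. In a nearby exact representation, the central generator would still have a non-zero $\lambda$-eigenspace. That space would be invariant, and determinants would force $\lambda$ to be a root of unity.
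\end{example}

This argument gives one half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:obstruction}
If $\Gamma$ has a central obstruction then $\Gamma$ is not stable.
\end{theorem}
\begin{proof}
There are a finite index subgroup $G\leq\Gamma$, a surjection $f:G\to\bar G$, and a central element $z\in[\bar G,\bar G]$ of infinite order. Let $H=f^{-1}(\langle z\rangle)$. Fix $\lambda$ of modulus one which is not a root of unity, and put $\chi(h)=\lambda^k$ when $f(h)=z^k$. Then $H$ is normal in $G$, and $\chi$ is invariant under conjugation by $G$. The induced representation of $\Gamma$ on $\ell^2(\Gamma/H)$ is monomial and unitary, and $H$ acts by $\chi$ on the basis vectors indexed by $G/H$.

Let $T\ni1$ be a left transversal for $G$ in $\Gamma$. As $F_0$ runs through a F\o lner sequence of $G/H$, the sets $F=TF_0$ form a F\o lner sequence for the action of $\Gamma$ on $\Gamma/H$. Put $n=|F|$. Let $A_s$ be a monomial unitary on $\ell^2(F)$ which agrees with $s$ on the basis vectors indexed by $F\cap s^{-1}F$. Any fixed word in the $A_s$ agrees with the induced representation on all but $o(n)$ basis vectors, so these are $o(1)$-almost representations.

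Choose words $h_1,\ldots,h_r$ generating $H$, of total length $\ell$. The operators $h_l(A)-\chi(h_l)$ have a common kernel of dimension at least $n/|T|-o(n)$. Suppose $\pi$ is a homomorphism with $\rank(A_s-\pi(s))\leq\epsilon n$ for all $s$. Then
\[E=\{v\mid\pi(h)v=\chi(h)v\text{ for all }h\in H\}\]
has dimension at least $n/|T|-\ell\epsilon n-o(n)$, which is positive if $\epsilon<1/(\ell|T|)$ and $F$ is sufficiently invariant. The space $E$ is $G$-invariant. Choose $h\in[G,G]$ with $f(h)=z$. The determinant of $\pi(h)$ on $E$ is both $1$ and $\lambda^{\dim E}$, a contradiction.

If $\pi$ is allowed to have size $k$, comparing ranks gives $|k-n|\leq\epsilon n$. After padding the smaller tuple with an identity block, the same argument applies with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\section{Generic Representations}

\subsection{Decomposition}

\begin{definition}
A limit representation $\rho$ is \emph{generic at} an ideal $P$ if $\rho(P)=0$ and $p_I=0$ for every ideal $I\supsetneq P$.
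\end{definition}

Such a $P$ is prime. Indeed, suppose $I,J\supsetneq P$ and $IJ\subseteq P$. By \eqref{eq:kernel} we have $\rho(b)=p_I\rho(b)=0$ for all $b\in J$, so $p_J=1$, which is a contradiction.

The next lemma is the only place where unitarity is used.

\begin{lemma}\label{lem:decompose}
Let $\rho$ be a unitary limit representation and let $\epsilon>0$. There are mutually orthogonal non-zero projections $q_1,\ldots,q_t$ commuting with $\rho(R)$ such that $\sum_l\rk q_l>1-\epsilon$ and the corner at each $q_l$ is generic at some prime.
\end{lemma}
\begin{proof}
Let $I$ be an ideal and $a\in R$. Since $\rho(I)\rho(a)p_I=0$, we have $\rho(a)p_I=p_I\rho(a)p_I$. Applying this to $a^*$ and taking adjoints shows that $p_I$ commutes with $\rho(a)$.

As $R$ is Noetherian and $p_0=1$, there is an ideal $P$ which is maximal subject to $p_P\neq0$. The corner at $p_P$ kills $P$. If $I\supsetneq P$ and $X\in p_P\M p_P$ satisfies $\rho(I)X=0$, then $X=p_IX=0$. So this corner is generic at $P$.

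Now take a maximal orthogonal family of projections with generic corners. It is countable, because the ranks are positive and have sum at most $1$. Its partial sums converge in $\M$ to a projection $q$ commuting with $\rho(R)$. If $q\neq1$, the previous paragraph applied to the corner at $1-q$ would enlarge the family. So the ranks sum to $1$, and a finite subfamily suffices.
\end{proof}

We use the following parts of Goldie's Theorem \cite{GW}. In a prime Noetherian ring $A$, the regular elements (those which are not zero divisors) form a left and right Ore set, and every non-zero ideal contains one. The ring of fractions is $Q(A)\cong M_m(D)$ for a division ring $D$.

\begin{lemma}\label{lem:regular}
If $\rho$ is generic at $P$, then $\rho$ extends to a homomorphism $Q(R/P)\to\M$.
\end{lemma}
\begin{proof}
Put $A=R/P$. We must show that $\rk\rho(c)=1$ for each regular $c\in A$.

If a left $A$-module $M$ is presented by a $k\times l$ matrix $a$, put $d(M)=l-\rk\rho(a)$. This is the Sylvester module rank function associated to $\rho$ \cite{Ma}. It is independent of the presentation, is additive on direct sums, has $d(A)=1$, and satisfies
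\[d(M_3)\leq d(M_2)\leq d(M_1)+d(M_3)\]
whenever $M_1\to M_2\to M_3\to0$ is exact. By genericity, $d(A/I)=0$ for every non-zero ideal $I$ of $A$.

Suppose $d(A/Ac)>0$. Choose a left ideal $L\supseteq Ac$ which is maximal subject to $d(A/L)>0$, and put $M=A/L$. Every proper quotient of $M$ has $d=0$. The module $M$ is faithful, because it is a quotient of $A/\operatorname{ann}M$. By the Ore condition, any finitely many elements of $M$ are killed by a common regular element.

We choose $m_1,m_2,\ldots\in M$ inductively. Let $L_j$ be the annihilator of $(m_1,\ldots,m_j)\in M^j$, with $L_0=A$. Since $L_j\neq0$ and $M$ is faithful, we may choose $m_{j+1}$ with $L_jm_{j+1}\neq0$. Let $N_j=A(m_1,\ldots,m_j)$. Forgetting the last coordinate gives an exact sequence
\[0\to M/L_jm_{j+1}\to M^{j+1}/N_{j+1}\to M^j/N_j\to0.\]
By induction $d(M^j/N_j)=0$. As $N_j$ is cyclic, $j\,d(M)=d(M^j)\leq d(N_j)\leq1$ for every $j$. This contradicts $d(M)>0$.
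\end{proof}

\subsection{Tiling}

We next show that a generic representation is determined by its prime, up to small perturbations.

\begin{definition}
A proper ideal $I$ of a group algebra $K[G]$ is \emph{amenable} if, for every finite $E\subseteq G$ and every $\eta>0$, there is a non-zero finite-dimensional subspace $\Psi\subseteq K[G]/I$ with
\begin{equation}\label{eq:folner}
\dim(\Psi+E\Psi)\leq(1+\eta)\dim\Psi.
\end{equation}
\end{definition}
Here $E\Psi=\sum_{a\in E}a\Psi$. By passing to supports, we get the same conclusion for finite $E\subseteq K[G]$.

\begin{lemma}\label{lem:division}
Let $P$ be an amenable prime of $R$, and write $Q(R/P)=M_m(D)$. For every finite $E\subseteq D$ and $\eta>0$, some non-zero finite-dimensional $K$-subspace of $D$ satisfies \eqref{eq:folner}.
\end{lemma}
\begin{proof}
View the elements of $E$ as scalar matrices, and write them as $a_1c^{-1},\ldots,a_rc^{-1}$ with $a_l,c\in R/P$. Choose $\Psi'\subseteq R/P$ satisfying \eqref{eq:folner} for $\{c,a_1,\ldots,a_r\}$. Then $\Psi=c\Psi'$ has the same dimension as $\Psi'$ and satisfies \eqref{eq:folner} for $E$.

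As a left $D$-module, $M_m(D)=D^{m^2}$. For a subspace $\Psi$ of this module, let $\Psi_l\subseteq D$ consist of the $l$-th coordinates of those elements of $\Psi$ whose later coordinates vanish. Then $\dim\Psi=\sum_l\dim\Psi_l$ and $\Psi_l+E\Psi_l\subseteq(\Psi+E\Psi)_l$. So some non-zero $\Psi_l$ satisfies \eqref{eq:folner}.
\end{proof}

The tiles are placed using a standard fact about locally linearly dependent operators \cite{BS}. We include the proof.

\begin{lemma}\label{lem:greedy}
Let $T_1,\ldots,T_f$ be operators on a finite-dimensional complex vector space, and suppose every non-trivial linear combination of them has rank at least $r$. Then there are vectors $v_1,\ldots,v_N$, with $fN>r-f$, such that the $fN$ vectors $T_av_b$ are linearly independent.
\end{lemma}
\begin{proof}
Take an independent family of this form with $N$ maximal, and let $U$ be its span. Suppose $fN\leq r-f$. Then each non-trivial combination has rank at least $f$ modulo $U$. Choose $v$ so that the span of $T_1v,\ldots,T_fv$ modulo $U$ has the largest possible dimension $k$. By the maximality of $N$ we have $k<f$, so $Tv\in U$ for some non-trivial combination $T$.

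Choose combinations $T'_1,\ldots,T'_k$ such that the $T'_jv$ are independent modulo $U$. As $T$ has rank greater than $k$ modulo $U$, there is a $w$ such that $T'_1v,\ldots,T'_kv,Tw$ are independent modulo $U$. For all but finitely many $\lambda$, so are
\[T'_1(v+\lambda w),\ \ldots,\ T'_k(v+\lambda w),\ Tw.\]
Since $T(v+\lambda w)\equiv\lambda Tw$ modulo $U$, such a $\lambda\neq0$ contradicts the choice of $v$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\rho,\sigma:R\to\M(V)$ be generic at the same amenable prime $P$, and let $\epsilon>0$. There is an invertible $T\in\M(V)$ such that $\rk(\rho(s)-T\sigma(s)T^{-1})\leq\epsilon$ for all $s\in S$.
\end{lemma}
\begin{proof}
Extend $\rho$ and $\sigma$ to $Q(R/P)=M_m(D)$ by Lemma \ref{lem:regular}, and let $e_{kl}$ be the matrix units. Let $E\subseteq D$ be the set of entries of the images of the generators $s\in S$. Take $\Phi\subseteq D$ from Lemma \ref{lem:division} with $\eta=\epsilon/|E|$, and put $\Phi_0=\{\phi\in\Phi\mid E\phi\subseteq\Phi\}$. Choose a basis $\phi_1,\ldots,\phi_f$ of $\Phi$ whose first $f_0$ elements span $\Phi_0$. Then $f_0\geq(1-\epsilon)f$. Put $\theta_{la}=e_{l1}\phi_a$. For $s\in S$ and $a\leq f_0$ we can write
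\begin{equation}\label{eq:tile}
s\,\theta_{la}=\sum_{k\leq m,\ b\leq f}c^{\,s}_{kb,la}\,\theta_{kb},\qquad c^{\,s}_{kb,la}\in K.
\end{equation}

Let $(T_{a,i})_i$ represent $\rho(\theta_{1a})$. Let $r_i$ be the least rank of a non-trivial complex combination of $T_{1,i},\ldots,T_{f,i}$. We claim that $\lim r_i/n_i=1/m$. Choosing minimizing coefficients for each $i$ gives a non-zero element of $K^f$, and hence a non-zero $\phi\in\Phi$ with $\lim r_i/n_i=\rk\rho(e_{11}\phi)$. As $\phi$ is invertible, this equals $\rk\rho(e_{11})$. That rank is $1/m$, because the $e_{ll}$ are conjugate orthogonal idempotents with sum $1$.

By Lemma \ref{lem:greedy} there are maps $J_i:\C^{N_i}\to V_i$, with $\lim mfN_i/n_i=1$, such that
\[Y_i:(\C^{N_i})^f\to V_i,\qquad(x_a)\mapsto\sum_aT_{a,i}J_ix_a\]
is injective. Do the same for $\sigma$, obtaining $J'_i$. After discarding $o(n_i)$ vectors we may assume that $N_i$ is the same for both, and that $mfN_i\leq n_i$.

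From here on we work modulo negligible sequences. Define $X_i,X'_i:(\C^{N_i})^{mf}\to V_i$ by
\[X((x_{la}))=\sum_{l,a}\rho(\theta_{la})Jx_{la},\qquad X'((x_{la}))=\sum_{l,a}\sigma(\theta_{la})J'x_{la}.\]
The $l$-th block of $X$ is $\rho(e_{l1})Y$, and $\rho(e_{1k})\rho(e_{l1})Y$ is $Y$ when $k=l$ and $0$ otherwise. Hence $\rk X\geq m\rk Y=1$, and likewise $\rk X'=1$. After padding their domains to dimension $n_i$, both $X$ and $X'$ are negligible perturbations of isomorphisms. So there is an invertible $T\in\M$ with $TX'=X$.

Let $C^s$ act on $(\C^{N_i})^{mf}$ by representatives of the scalars in \eqref{eq:tile}, with the columns for $a>f_0$ set to zero. On the coordinates with $a\leq f_0$, equation \eqref{eq:tile} gives $\rho(s)X=XC^s$ and $\sigma(s)X'=X'C^s$. Therefore $(\rho(s)T-T\sigma(s))X'$ vanishes on those coordinates, and
\[\rk(\rho(s)T-T\sigma(s))\leq1-f_0/f\leq\epsilon.\qedhere\]
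\end{proof}

\subsection{Exact Models}

\begin{definition}
An ideal of a $K$-algebra is \emph{approximable} if it is an intersection of annihilators of finite-dimensional simple modules.
\end{definition}

\begin{lemma}\label{lem:model}
Let $P$ be an approximable prime of $R$. For every $V$ there is a genuine limit representation $\sigma:R\to\M(V)$ which is generic at $P$.
\end{lemma}
\begin{proof}
Choose $b_1,b_2,\ldots\in R$ mapping to a basis of $R/P$. Let $\Phi_j$ be the span of the first $j$ of them, or of all of them if there are fewer than $j$.

Fix $j$. We choose finite-dimensional simple $R/P$-modules $M_1,\ldots,M_{j^2}$ so that, for each set $J$ of indices, the space
\[\Phi_J=\{\phi\in\Phi_j\mid\phi M_l=0\text{ for all }l\in J\}\]
has dimension at most $\max\{j-|J|,0\}$. Given $M_1,\ldots,M_t$, pick a non-zero element from each non-zero $\Phi_J$ with $J\subseteq\{1,\ldots,t\}$, and call these $\psi_1,\ldots,\psi_u$. As $P$ is prime, some product $\psi_1a_1\psi_2\cdots a_{u-1}\psi_u$ lies outside $P$. As $P$ is approximable, this product acts non-trivially on some finite-dimensional simple $R/P$-module, which we take as $M_{t+1}$. No $\psi_k$ kills $M_{t+1}$, so the dimension bounds persist.

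Thus a non-zero $\phi\in\Phi_j$ kills fewer than $j$ of the $M_l$. Let $E_j=\bigoplus_lM_l^{k_l}$, with multiplicities chosen so that the $j^2$ blocks have equal dimension. A submodule killed by $\phi$ projects to zero in each block for which $\phi M_l\neq0$. So $E_j$ has the following property.
\begin{quote}
$(*)_j$\ \ The module is killed by $P$. For every non-trivial linear combination $\phi$ of the chosen basis of $\Phi_j$, each submodule killed by $\phi$ has dimension at most $(\dim E_j)/j$.
\end{quote}

Fix finitely many generators of $P$ as a left ideal. The assertion that some matrices of size $\dim E_j$ define a representation of $\Gamma$ satisfying $(*)_j$ is first-order in their entries and in the coefficients of these generators and of the basis of $\Phi_j$. So for most $i$ there is a complex representation $E_{j,i}$ of this dimension which satisfies $(*)_j$ with respect to the $i$-th representatives of these elements.

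Let $j(i)$ be the largest $j\leq i$ for which this holds at $i$ and $\dim E_j\leq\sqrt{n_i}$. It is defined for most $i$, and $\lim j(i)=\infty$. Let $\pi_i$ be the direct sum of as many copies of $E_{j(i),i}$ as fit into $V_i$, together with a trivial representation on the remaining at most $\sqrt{n_i}$ dimensions. (Take $\pi_i$ trivial when $j(i)$ is undefined.) The resulting genuine $\sigma$ kills $P$.

Let $I\supsetneq P$ be an ideal, generated as a left ideal by $a_1,\ldots,a_r$. It contains a non-zero $\phi$ from some $\Phi_j$. The finitely many identities which place $\phi$ and the elements $a_ls^{\pm1}$ in $\sum_kRa_k$ hold in $\C[\Gamma]$ for most $i$. For such $i$, the common kernel of the $a_{l,i}$ on $E_{j(i),i}$ is a submodule killed by $\phi_i$. By $(*)_{j(i)}$, for most $i$ it occupies a fraction at most $1/j(i)$ of the dimension. Hence $p_I=0$.
\end{proof}

\subsection{Prime Ideals}

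It remains to see which primes are amenable and which are approximable. We rely on two published results. In both, $G$ is virtually polycyclic. We write $\Delta(G)$ for the normal subgroup of elements with finitely many conjugates.

\begin{theorem}[Roseblade {\cite[Theorems C1 and C2]{R}}; see also \cite{LP2}]\label{thm:roseblade}
$G$ has a normal subgroup $N$ of finite index with the following property. Let $Q$ be a prime of $K[N]$, let $\bar N=N/\{g\mid g-1\in Q\}$, and let $\bar Q$ be the image of $Q$ in $K[\bar N]$. Then
\[\bar Q=(\bar Q\cap K[\Delta(\bar N)])\,K[\bar N].\]
\end{theorem}

\begin{theorem}[Lorenz--Passman \cite{LP1}; see also {\cite[\S\S14, 16]{P}}]\label{thm:LP}
Let $N$ be normal of finite index in $G$, and let $P$ be a prime of $K[G]$. Then $P\cap K[N]$ is the intersection of the $G$-conjugates of a prime of $K[N]$, and $P$ is a minimal prime over $(P\cap K[N])K[G]$.
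\end{theorem}

Together they reduce the problem to ideals which come from the center.

\begin{lemma}\label{lem:central}
Let $Z$ be a central subgroup of a virtually polycyclic group $G$, and let $\mathfrak a$ be a proper radical ideal of $K[Z]$. Then $\mathfrak aK[G]$ is amenable. If $Z\cap[G,G]$ is finite, it is also approximable.
\end{lemma}
\begin{proof}
Identify $G/Z$ with a transversal $T$, so that
\[K[G]/\mathfrak aK[G]=\bigoplus_{t\in T}(K[Z]/\mathfrak a)\,t.\]
Given a finite $E\subseteq G$ and $\eta>0$, choose a finite non-empty $F\subseteq G/Z$ with $|F\cup EF|\leq(1+\eta)|F|$. For $g\in E$ and $t\in F$ write $gt=zt'$ with $z\in Z$ and $t'\in T$, and let $Z_0$ be the finite set of those $z$ which occur. Let $\Psi_k\subseteq K[Z]/\mathfrak a$ be spanned by the products of at most $k$ elements of $Z_0$. Its dimension grows at most polynomially, so $\dim\Psi_{k+1}\leq(1+\eta)\dim\Psi_k$ for some $k$. Then $\Psi=\bigoplus_{t\in F}\Psi_kt$ satisfies $\dim(\Psi+E\Psi)\leq(1+\eta)^2\dim\Psi$. This proves amenability.

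For a character $\chi:Z\to K^\times$, let $I_\chi$ be the ideal of $K[G]$ generated by the elements $z-\chi(z)$. By the Nullstellensatz and the decomposition above, $\mathfrak aK[G]$ is an intersection of such ideals. So it suffices to show that each $I_\chi$ is approximable.

Let $\chi_0$ be a character of $Z$ with finite image which agrees with $\chi$ on the torsion subgroup. Then $\chi\chi_0^{-1}$ is trivial on the finite group $Z\cap[G,G]$. Since $K^\times$ is divisible, it extends to a character $\psi$ of $G$. The automorphism $g\mapsto\psi(g)g$ of $K[G]$ takes $I_\chi$ to $I_{\chi_0}$.

Finally, $K[G]/I_{\chi_0}$ is a direct factor of $K[G/\ker\chi_0]$, cut out by a central idempotent of the group algebra of the finite group $Z/\ker\chi_0$. The group $G/\ker\chi_0$ is residually finite and $K$ has characteristic zero. So the irreducible representations of its finite quotients separate the elements of its group algebra. Those on which the idempotent acts as $1$ separate the elements of the factor.
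\end{proof}

\begin{lemma}\label{lem:index}
Let $N$ be normal of finite index in a virtually polycyclic group $G$, let $P$ be a prime of $K[G]$, and put $J=P\cap K[N]$. If $J$ is amenable then so is $P$. If $J$ is approximable then so is $P$.
\end{lemma}
\begin{proof}
Let $T$ be a left transversal for $N$. Given a finite $E\subseteq G$, choose a finite $E'\subseteq N$ with $ET\subseteq TE'$. Suppose $\Psi\subseteq K[N]/J\subseteq K[G]/P$ satisfies \eqref{eq:folner} for $E'$. Then $T\Psi+ET\Psi\subseteq T(\Psi+E'\Psi)$, which has dimension at most $\dim T\Psi+|T|\eta\dim\Psi$. As $\dim T\Psi\geq\dim\Psi$, this proves the first claim.

Now suppose $J$ is the intersection of the annihilators of finite-dimensional simple modules $M_\alpha$. The induced modules $K[G]\otimes_{K[N]}M_\alpha$ are semisimple over $N$, and hence over $G$ by averaging. Their annihilators intersect in $JK[G]$. Indeed, this ideal kills them because $J$ is $G$-invariant, and $\sum_{t\in T}ta_t$ kills $1\otimes M_\alpha$ only if each $a_t\in K[N]$ kills $M_\alpha$. So $JK[G]$ is the intersection of a family of annihilators of finite-dimensional simple modules.

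By Theorem \ref{thm:LP} we can list the minimal primes over $JK[G]$ as $P=P_1,\ldots,P_r$. Let $J_l\supseteq P_l$ be the intersection of those members of the family which contain $P_l$. Every member contains some $P_l$, so $\bigcap_lJ_l=JK[G]\subseteq P$. As $P$ is prime, $J_l\subseteq P$ for some $l$. By minimality $l=1$, and so $P=J_1$.
\end{proof}

\begin{theorem}\label{thm:primes}
Every prime of $R$ is amenable. If $\Gamma$ has no central obstruction, every prime of $R$ is approximable.
\end{theorem}
\begin{proof}
Let $P$ be a prime, and take $N\leq\Gamma$ from Theorem \ref{thm:roseblade}. By Theorem \ref{thm:LP}, $P\cap K[N]=Q_1\cap\cdots\cap Q_r$, where the $Q_l$ are the distinct conjugates of a prime $Q=Q_1$.

It suffices to prove the two claims for $Q$. If $Q$ is approximable, then so are its conjugates and their intersection. For amenability, note that the $Q_l$ are incomparable, since they form a finite orbit. So $Q_2\cap\cdots\cap Q_r\not\subseteq Q$, and this intersection contains an element $c$ which is regular modulo $Q$. (Take $c=1$ if $r=1$.) Right multiplication by $c$ embeds the left module $K[N]/Q$ in $K[N]/(P\cap K[N])$. Thus each property passes from $Q$ to $P\cap K[N]$, and then to $P$ by Lemma \ref{lem:index}.

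Replacing $N$ and $Q$ by $\bar N$ and $\bar Q$ does not change $K[N]/Q$. So we may assume $Q=(Q\cap K[\Delta])K[N]$, where $\Delta=\Delta(N)$. Since $\Delta$ is finitely generated, its centralizer $C$ is normal of finite index in $N$. The subgroup $Z=C\cap\Delta$ is central in $C$.

If an element of $Q\cap K[C]$ is split according to the cosets of $\Delta$, each part lies in $Q$ and is supported on a single coset of $Z$. Hence
\[Q\cap K[C]=\mathfrak aK[C],\qquad\text{where }\mathfrak a=Q\cap K[Z].\]
By Theorem \ref{thm:LP}, $Q\cap K[C]$ is an intersection of primes. As $K[Z]$ is central in $K[C]$, it follows that $\mathfrak a$ is radical. Moreover $C$ is a quotient of a finite index subgroup of $\Gamma$, so $Z\cap[C,C]$ is finite when there is no central obstruction. Lemma \ref{lem:central} gives both claims for $Q\cap K[C]$, and Lemma \ref{lem:index} gives them for $Q$.
\end{proof}

\subsection{Correction}

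\begin{theorem}\label{thm:correct}
Let $\rho$ be a unitary limit representation. Suppose that every prime at which some corner of $\rho$ is generic is approximable. Then for each $\epsilon>0$ there is a genuine limit representation $\sigma$ with $\rk(\rho(s)-\sigma(s))<\epsilon$ for all $s\in S$.
\end{theorem}
\begin{proof}
Take $q_1,\ldots,q_t$ from Lemma \ref{lem:decompose}, with total rank greater than $1-\epsilon/2$. The corner at $q_l$ is generic at a prime $P_l$, which is approximable by hypothesis and amenable by Theorem \ref{thm:primes}. Lemma \ref{lem:model} gives a genuine $\sigma_l$ in $q_l\M q_l$ which is generic at $P_l$. By Lemma \ref{lem:unique}, after conjugating $\sigma_l$ we may assume that
\[\rk(q_l\rho(s)-\sigma_l(s))\leq\tfrac\epsilon2\rk q_l\qquad(s\in S),\]
where ranks are computed in $\M$. Let $\sigma$ be the direct sum of the $\sigma_l$ and the trivial representation on the range of $1-\sum_lq_l$.
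\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Theorem \ref{thm:obstruction}. For the other, suppose $\Gamma$ has no central obstruction and is not stable. Then for some $\epsilon>0$ and each $i\geq1$ there is a $(1/i)$-almost representation which is not $\epsilon$-correctable. Its size $n_i$ is at least $i$, since otherwise it would satisfy the relations exactly. These tuples define a unitary limit representation $\rho$.

By Theorems \ref{thm:primes} and \ref{thm:correct}, there are homomorphisms $\pi_i$ with
\[\lim\frac{\rank(A_{s,i}-\pi_i(s))}{n_i}<\epsilon\qquad\text{for every }s\in S.\]
As $S$ is finite, the $i$-th tuple is $\epsilon$-correctable for most $i$, a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nilpotent Groups}

\begin{cor}\label{cor:nilpotent}
A finitely generated virtually nilpotent group is stable if and only if it is virtually abelian.
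\end{cor}
\begin{proof}
If $\Gamma$ is not virtually abelian, it has a non-abelian torsion-free nilpotent subgroup of finite index. The last non-trivial term of the lower central series of that subgroup is infinite, central, and contained in the commutator subgroup.

If $\Gamma$ is virtually abelian, so is any quotient $G$ of a finite index subgroup. The transfer from $G$ to an abelian subgroup $A$ of index $k$ kills $[G,G]$ and sends each central $z\in A$ to $z^k$. So $Z(G)\cap[G,G]$ is a finitely generated abelian torsion group, and hence finite.
\end{proof}

\subsection{Mapping Tori}

\begin{cor}
For $M\in\GL_d(\Z)$, the group $\Z^d\rtimes_M\Z$ is stable if and only if every Jordan block of $M$ whose eigenvalue is a root of unity has size one.
\end{cor}
\begin{proof}
Suppose there is a larger block, with eigenvalue a $k$-th root of unity. Divide $\Z^d\rtimes_{M^k}\Z$ by $(M^k-1)^2\Z^d$. The image of $(M^k-1)\Z^d$ is infinite, central, and contained in the commutator subgroup.

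Conversely, a finite index subgroup has the form $L\rtimes\langle t\rangle$, where $L\leq\Z^d$ and $t$ acts by $M^k$ for some $k\geq1$. Let $G$ be a quotient of it, and let $\bar L$ be the image of $L$. Then $[G,G]=(M^k-1)\bar L$, and central elements of $\bar L$ are killed by $M^k-1$. If there is no larger block, the kernel and image of $M^k-1$ on $\bar L\otimes\mathbb{Q}$ meet trivially. So $Z(G)\cap[G,G]$ is finite.
\end{proof}

In particular, the fundamental group of a torus bundle over the circle is stable when the geometry is Euclidean or Sol, and unstable when it is Nil.

A stable group can contain the Heisenberg group. Let $L$ be the group of upper unitriangular $3\times3$ matrices over $\Z[\sqrt2]$, and let $\Z$ act through conjugation by $\operatorname{diag}(u,1,u^{-1})$, where $u=1+\sqrt2$. No eigenvalue of this action on the rational Lie algebra of $L$ has modulus one. In a quotient of a finite index subgroup of $L\rtimes\Z$, a central element of infinite order in the commutator subgroup would produce such an eigenvalue. So $L\rtimes\Z$ is stable.

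\subsection{The Heisenberg Group}

Theorem \ref{thm:correct} also says something about unstable groups. For the Heisenberg group, only large eigenspaces of the center can prevent correction.

\begin{cor}
Let $\Gamma=\langle x,y,z\mid[x,y]=z,\ [x,z]=[y,z]=1\rangle$. For every $\epsilon>0$ and $m\geq1$ there is a $\delta>0$ with the following property. A $\delta$-almost representation of size $n$ is $\epsilon$-correctable whenever $\dim\ker(A_z-\lambda)\leq\delta n$ for all $\lambda\in\C$ with $\lambda^m\neq1$.
\end{cor}
\begin{proof}
Otherwise, counterexamples with $\delta\to0$ define a unitary limit representation $\rho$ in which $\rho(z-\lambda)$ is invertible for all $\lambda\in K$ with $\lambda^m\neq1$. Suppose a corner of $\rho$ is generic at $P$. Then $P\cap K[z^{\pm1}]$ is either zero or generated by some $z-\lambda$.

In the first case $P=0$, because inverting the non-zero elements of $K[z^{\pm1}]$ gives a quantum torus whose parameter is not a root of unity, and this ring is simple. The zero ideal is approximable by residual finiteness. In the second case $\lambda^m=1$, so $P$ comes from a prime of the group algebra of the virtually abelian group $\Gamma/\langle z^m\rangle$. It is approximable by Theorem \ref{thm:primes} and the proof of Corollary \ref{cor:nilpotent}. Theorem \ref{thm:correct} now gives a contradiction.
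\end{proof}

\subsection{Rates}

Our proof gives no explicit dependence of $\delta$ on $\epsilon$. The translation in \cite{T} indicates what would be needed to obtain one. Lemma \ref{lem:decompose} would have to be replaced by a bounded form with a function parameter, and Theorem \ref{thm:primes} by estimates which are uniform over the primes generated by elements of a given word length.

\begin{question}
If $\Gamma$ is virtually polycyclic and has no central obstruction, can $\delta$ be taken to be polynomial in $\epsilon$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} B. Bachner, \emph{Linear sofic representations of amenable algebras}, arXiv:2602.05039 (2026).

\bibitem{BBG} T. Bauer, G. Blachar, and B. Greenfeld, \emph{Rank-stability of polynomial equations}, arXiv:2401.04676 (2024).

\bibitem{BLT} O. Becker, A. Lubotzky, and A. Thom, \emph{Stability and invariant random subgroups}, Duke Math. J. \textbf{168} (2019).

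\bibitem{BS} M. Bre\v{s}ar and P. \v{S}emrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem{EG} G. Elek and \L. Grabowski, \emph{Almost commuting matrices with respect to the rank metric}, Groups Geom. Dyn. \textbf{15} (2021); arXiv:1708.05338.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{On the space of Sylvester matrix rank functions}, arXiv preprint (2020).

\bibitem{LP1} M. Lorenz and D. S. Passman, \emph{Prime ideals in crossed products of finite groups}, Israel J. Math. \textbf{33} (1979).

\bibitem{LP2} M. Lorenz and D. S. Passman, \emph{Prime ideals in group algebras of polycyclic-by-finite groups}, Proc. London Math. Soc. (3) \textbf{43} (1981).

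\bibitem{Ma} P. Malcolmson, \emph{Determining homomorphisms to skew fields}, J. Algebra \textbf{64} (1980).

\bibitem{P} D. S. Passman, \emph{Infinite crossed products}, Academic Press, 1989.

\bibitem{R} J. E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978), 385--447.

\bibitem{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{St} J. T. Stafford, \emph{Completely faithful modules and ideals of simple Noetherian rings}, Bull. London Math. Soc. \textbf{8} (1976).

\bibitem{T} H. Towsner, \emph{What do ultraproducts remember about the original structures?}, arXiv preprint (2018).

\bibitem{V} D. Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983).

\end{thebibliography}

\end{document}
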